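# Block Determinism and $k$-Lookahead Determinism of Regular Languages are Decidable

Claude

*Autonomous unpublished manuscript*

### Crystallizing the Layered Charts of Deterministic Regular Expressions

**Abstract.** Brüggemann-Klein and Wood (1998) showed how to decide whether a regular language has a deterministic regular expression. Two relaxations of determinism were proposed afterwards: an expression may read blocks of letters in one step, or it may look $k$ letters ahead. The decision problems for these have remained open, except for blocks with a prescribed bound on their length.

We prove that block determinism is decidable without such a bound, in polynomial space. We also prove that $k$-lookahead determinism is decidable for every given $k$, in polynomial time if $k$ and the alphabet are fixed. The method comes from Grabmayer's completeness proof for Milner's system. We represent expressions by charts with layered loops and empty steps, and minimize these only as far as the layering survives. What remains of a block deterministic expression is a tree of linear size, although its blocks may have to be superpolynomially long.

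## 1 Introduction

Brüggemann-Klein and Wood [3] (1998) studied *deterministic*, or one-unambiguous, regular expressions. In such an expression each input letter can be matched to a position without knowledge of later letters, as SGML and XML demand of content models. Not every regular language has a deterministic expression. They gave a polynomial-time test on the minimal automaton that tells whether a language has one.

Giammarresi, Montalbano, and Wood [7] (2001) relaxed the requirement by letting a position hold a *block* of up to $k$ letters. Han and Wood [10] (2008) studied expressions that are deterministic when the next $k$ letters are visible. For example, the language $(cc)^*(a+cb)$ has no deterministic expression, but both relaxations capture it with $k=2$. Each relaxation raises two decision problems for languages, according to whether $k$ is given or has to be found.

The following is known. (a) A procedure for block determinism, by eliminating states from the minimal automaton, was proposed in [7]. (b) Caron, Mignot, and Miklarz [4] refuted the lemma on which it rests, proved both hierarchies strict, and listed the decidability of block determinism and of lookahead determinism as open. (c) The same authors [5] then decided block determinism for *given* $k$. (d) Related results concern the complexity of the original problem [6] and expressions with counters [12]. We know of no earlier procedure for block determinism without a given bound, or for $k$-lookahead determinism with any $k\ge2$.

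**Aim of this article.** We supply both procedures, with full proofs. One of the four problems remains open.

| | $k$ given | $k$ to be found |
|---|---|---|
| blocks | decidable [5] | **decidable, in PSPACE (Thm. 5.1)** |
| lookahead | **decidable (Thm. 5.2)** | open |

## 2 Motivation for the chosen proof strategy

We first explain why the existing approaches do not suffice, and then list the concepts that replace them.

**Obstacle for testing the minimal automaton.** The test in [3] works because the relevant loop structure survives minimization. This fails for both relaxations. The minimal automaton of $(cc)^*(a+cb)$ has a cycle with two different exits, which the expression does not have. With lookahead, positions need not even denote states of the minimal automaton. The expression $(a+b)^*a(a+b)$ is $3$-lookahead deterministic, and its last positions denote $\{\varepsilon\}$, while all residuals of its language are infinite.

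**Obstacle for enumerating block automata.** The procedure in [5] enumerates the finitely many automata that have no equivalent states and have blocks of length at most $k$. Without a bound on $k$ there can be infinitely many. The number of states is not such a bound (Sect. 6).

**Layered loops and crystallization.** Grabmayer [8] met an obstacle of the first kind when proving completeness of Milner's system [13]. Building on work with Fokkink [9], he represents expressions by charts with empty steps, called 1-transitions, that satisfy the layered loop condition LLEE. These charts are not closed under bisimulation collapse. His *crystallization* therefore redirects transitions to equivalent vertices only while the layering can be kept. A separate argument then deals with the redundancy that is left.

**How we adapt this strategy.** We use it to obtain finite search spaces.

① *Layered charts* are a presentation of such charts as ordered trees. The head of a loop is a vertex of its own, reached by 1-transitions. The nested ordering also resembles Bourdoncle's weak topological orders [1].

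② *Crystallization* reduces a block deterministic chart to linearly many nodes. Equivalent vertices need not be bisimilar here, since their blocks can be out of step. A cancellation law for languages takes the place of bisimulation.

③ A *skeleton* is a crystallized chart with its transitions erased. Whether transitions can be put back is a finite fixed-point problem, however long the blocks have to be.

④ *Fragments* of residuals describe the redundancy that remains under lookahead. Every vertex denotes one, including the loop heads, and there are only finitely many.

That one state per residual suffices for block determinism was first shown in [5]. We prove the version ② because ③ needs the tree.

## 3 Preliminaries

Throughout, $L\subseteq\Sigma^*$ is a nonempty regular language, given by its minimal deterministic automaton. We write $w^{-1}X=\{v\mid wv\in X\}$. The set of nonempty residuals $w^{-1}L$ is $Q$, and $N=|Q|$.

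*Expressions* are generated by
$$e ::= 1\mid [u]\mid e+e\mid e\cdot e\mid e^*,$$
where $u\in\Sigma^+$ is a *block*. As usual, the empty set does not occur inside expressions. A *position* is an occurrence of a block. We write $\mathrm{first}(f)$ for the set of positions that can begin a word of $f$. An expression is *nullable* if it accepts $\varepsilon$.

An occurrence $f$ is *last in* a surrounding subexpression $g$ if $f_2$ is nullable for every product $f_1\cdot f_2$ within $g$ that has $f$ in $f_1$. A position $p'$ *follows* $p$ in either of two cases:

- there is a product $f_1\cdot f_2$ with $p$ last in $f_1$ and $p'\in\mathrm{first}(f_2)$;
- there is a star $f^*$ with $p$ last in $f$ and $p'\in\mathrm{first}(f)$.

The *position automaton* of $e$ has the positions and an initial state as its states. Transitions lead from the initial state to $\mathrm{first}(e)$, and from each position to those that follow it. A transition carries the block of its target. The positions that are last in $e$ accept, and the initial state accepts if $e$ is nullable. All states are reachable and have nonempty languages.

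In any automaton we write $(u,y)$ for a transition with block $u$ and target $y$, and $\llbracket x\rrbracket$ for the language accepted from $x$.

**Definition 3.1.** An automaton is *block deterministic* if, for any two distinct transitions of a state, neither block is a prefix of the other. It is *$k$-block deterministic* if in addition all blocks have length at most $k$.

The *window* of a word $w$ is its prefix of length $\min(k,|w|)$. One may regard only windows of length $k$ as *visible*, or regard all windows as visible, as in LL($k$) parsing. Our results hold for both conventions. We write $\mathrm{win}(X)$ for the set of visible windows of words in $X$.

**Definition 3.2.** An automaton is *$k$-lookahead deterministic* if its blocks are single letters, and $\mathrm{win}(a\llbracket y\rrbracket)\cap\mathrm{win}(a'\llbracket y'\rrbracket)=\emptyset$ for any two distinct transitions $(a,y),(a',y')$ of a state.

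A language has one of these properties if it is denoted by an expression whose position automaton has it.

**Lemma 3.3.** In a block deterministic automaton, a word has at most one accepting run from each state. If a path with label $w$ leads from $x$ to $y$, then $\llbracket y\rrbracket=w^{-1}\llbracket x\rrbracket$.

*Proof.* At most one block of a state is a prefix of a given word. Both claims follow by induction on the length of the run or path. ∎

A product $CH$ of languages is *unambiguous* if each of its words factors in only one way. The following cancellation law is folklore.

**Lemma 3.4.** If $CH=C'H$, both products are unambiguous, and $H\neq\emptyset$, then $C=C'$.

*Proof.* Otherwise let $w$ be a shortest word in the symmetric difference, say $w\in C$. Let $z$ be a shortest word of $H$. Then $wz=w'z'$ with $w'\in C'$ and $z'\in H$. Since $|w'|\le|w|$ and $w'\ne w$, the word $w'$ is shorter than $w$, so $w'\in C$. Thus $CH$ is ambiguous. ∎

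## 4 Layered charts

**Definition 4.1 (①).** A *frame* is a finite ordered tree whose root $\rho$ is not a leaf, and in which some nodes other than $\rho$ are marked *open*. The inner nodes other than $\rho$ are *loops*. "Below" means "a proper descendant of".

The *chain* of a node $n$ consists of $n$ and, if $n$ is open, the chain of its parent. A leaf is a *gate* of $n$ if $n$ lies on its chain.

The set $T(n)$ consists of the leaves in the subtrees of the left siblings of $n$, together with the leaves below $n$ if $n$ is a loop. In particular $T(\rho)=\emptyset$.

A *chart* is a frame with a start leaf, in which every node $n$ *owns* finitely many transitions $(u,y)$ with $y\in T(n)$. Such a transition is an *entry* if $y$ is below $n$, and an *exit* otherwise. The *induced automaton* has the leaves as states. The transitions of a leaf are those owned by the nodes on its chain, and the gates of $\rho$ accept. We require that every leaf accepts some word. A chart is deterministic, in any of the senses above, if its induced automaton is.

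An open node is to be read as having a 1-transition to its parent. The term "gate" is borrowed from [3]. We extend $\llbracket\cdot\rrbracket$ to all nodes by $\llbracket\rho\rrbracket=\{\varepsilon\}$ and
$$\llbracket n\rrbracket=\bigcup_{(u,y)\text{ owned by }n}u\llbracket y\rrbracket\ \cup\ \begin{cases}\llbracket \text{parent of }n\rrbracket&\text{if $n$ is open,}\\ \emptyset&\text{otherwise.}\end{cases}\tag{1}$$
This system has a unique solution, by induction on word length and then on depth in the tree. Hence a change to a chart preserves all languages if the old languages still satisfy (1).

We often use the following observation.

> $(*)$ A transition owned by a node below $m$ has its target below $m$.

An accepting run from a leaf below $m$ therefore stays below $m$ until, at a gate of $m$, it accepts or takes a transition owned on the chain of $m$. In particular every node has a gate.

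The next two lemmas are counterparts of the interpretation and extraction lemmas in [8].

**Lemma 4.2.** The position automaton of an expression $e$ is the induced automaton of a chart.

*Proof.* Take the positions as leaves, and the starred subexpressions that contain a position as loops. The parent of a node is the nearest loop around it, or $\rho$ if there is none. Its *scope* is the body of that loop, or $e$, respectively. Order siblings opposite to their order in the text.

A node $n$ is open if it is last in its scope. For each product $f_1\cdot f_2$ in its scope with $n$ last in $f_1$, it owns transitions to $\mathrm{first}(f_2)$. These targets lie in subtrees of left siblings. A loop $f^*$ also owns transitions to $\mathrm{first}(f)$. Add the initial state as the rightmost child of $\rho$. It owns transitions to $\mathrm{first}(e)$, and it is open if $e$ is nullable.

The chain of a position $p$ consists of $p$, the loops $f^*$ with $p$ last in $f$, and $\rho$ if $p$ is last in $e$. So its transitions lead exactly to the positions that follow $p$. A transition may be owned twice on a chain, as in $(a^*)^*$. In that case delete the lower copy, as in the star normal form of [2]. ∎

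**Lemma 4.3.** From a chart one can construct an expression for the language of its start leaf. If the chart is $k$-block or $k$-lookahead deterministic, so is the position automaton of this expression.

*Proof.* Proceed through the nodes in post-order. For a node $n$ with parent $m$, put
$$X_n=\sum_{\text{exits }(u,y)\text{ of }n}[u]\cdot E_m(y)\quad(+\,1\text{ if $n$ is open}),\qquad Y_n=\sum_{\text{entries }(u,y)\text{ of }n}[u]\cdot E_n(y).$$
If $n$ is a leaf, put $E_m(n)=X_n$. If $n$ is a loop, put $E_m(x)=E_n(x)\cdot Y_n^*\cdot X_n$ for every leaf $x$ below $n$, omitting $Y_n^*$ if there are no entries. The sum $X_n$ is not empty, because leaves have nonempty languages. Let $e=E_\rho(x_0)$, where $x_0$ is the start leaf. We have two facts.

1. The positions in $\mathrm{first}(E_m(x))$ correspond bijectively to the transitions owned on the chain of $x$ below $m$. Moreover $E_m(x)$ is nullable iff $x$ is a gate of $m$. This is immediate by induction along the definition.

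2. The positions that can come directly after an occurrence of $E_m(x)$ in $e$ correspond bijectively to the transitions owned on the chain of $m$. The occurrence is last in $e$ iff that chain contains $\rho$. This follows from the outside in. An occurrence of $E_m(y)$ in $X_n$ ends the surrounding $E_m(x)$. An occurrence of $E_n(\cdot)$ in front of or inside $Y_n^*$ is followed by $\mathrm{first}(Y_n)$, by $\mathrm{first}(X_n)$, and, if $n$ is open, by whatever follows $E_m(x)$.

Map the initial state to $x_0$, and map each position that stems from a transition $(u,y)$ to $y$. By the two facts, this map preserves acceptance and is a label-preserving bijection on the transitions of every state. It therefore preserves the languages of states, and both kinds of determinism carry over. ∎

**Lemma 4.4.** On every nonempty closed walk of the induced automaton, some transition is owned by a loop that has all leaves of the walk below it.

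*Proof.* Let $n$ be the last node in post-order that owns a transition of the walk. Every leaf of the walk lies in the subtree of $n$ or to its left. Consider a step of the walk from a leaf on the left. Its owner is not an ancestor of $n$, so the owner and the target also lie to the left of $n$. Since the walk returns to the subtree of $n$, it never leaves it. Hence the transition owned by $n$ is an entry, and $n$ is a loop. ∎

## 5 Decidability proofs based on lemmas

We give the main proofs now. They rest on the following statements, whose names come from the letters in boldface. Put $K=3N(N+1)^N$.

- **(I)** Every expression has an **i**nterpretation as a chart (Lem. 4.2).
- **(E)** From a deterministic chart, an expression that is deterministic in the same sense can be **e**xtracted (Lem. 4.3).
- **(CR)** If $L$ is $k$-block deterministic, then it has a **cr**ystallized $k$-block deterministic chart. This has at most $3N$ nodes, and its leaves denote distinct residuals (Thm. 7.3).
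- **(CO)** A skeleton that can be **co**mpleted to a block deterministic chart can be completed with blocks of length at most $K$. Completability with blocks of length at most $k\le K$ is decidable in polynomial space (Lem. 8.4).
- **(S)** A **s**aturation procedure, polynomial in $N\cdot2^{|\Sigma^{\le k}|}$, succeeds if $L$ has a $k$-lookahead deterministic chart with all leaves reachable. Whenever it succeeds, it yields a $k$-lookahead deterministic chart for $L$ (Lem. 9.4).

**Theorem 5.1.** It is decidable in polynomial space whether $L$ is block deterministic. If it is, then the least $k$ for which $L$ is $k$-block deterministic is at most $K$, and it can be computed in polynomial space.

*Proof.* If $L$ is $k$-block deterministic, then by (CR) some skeleton can be completed with blocks of length at most $k$. Conversely, every such completion yields a $k$-block deterministic expression by (E). By (CO) only $k\le K$ has to be considered. Skeletons, and these numbers in binary, have polynomial size. So we can run through all of them and apply the test of (CO). ∎

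**Theorem 5.2.** Given $L$ and $k$, it is decidable whether $L$ is $k$-lookahead deterministic, in time polynomial in $N\cdot2^{|\Sigma^{\le k}|}$.

*Proof.* If $L$ is $k$-lookahead deterministic, then (I) gives a chart as required in (S), and the procedure succeeds. If the procedure succeeds, then (E) turns its chart into a $k$-lookahead deterministic expression for $L$. ∎

## 6 Failure of a polynomial bound on blocks

Before proving the remaining lemmas, we show that long blocks cannot be avoided.

Let $p_1,\dots,p_s$ be the first $s$ primes, and let $P$ be their product. Define $L_s$ by the automaton with initial state $\mathit{in}$, accepting state $\mathit{out}$, and states $(i,j)$ for $1\le i\le s$ and $j\in\mathbb Z/p_i$. Its transitions are
$$\mathit{in}\xrightarrow{g_i}(i,0),\quad (i,j)\xrightarrow{c}(i,j+1),\quad (i,0)\xrightarrow{b}(i,0),\quad (i,j)\xrightarrow{d}\mathit{in},\quad (i,j)\xrightarrow{a}\mathit{out}.$$
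The words $c^hba$ distinguish the states $(i,j)$ from each other. So the automaton is minimal, and $N=2+\sum_i p_i$.

**Proposition 6.1.** The least $k$ for which $L_s$ is $k$-block deterministic is $P=2^{\Theta(\sqrt{N\log N})}$.

*Proof.* The estimate follows from the prime number theorem. A $P$-block deterministic expression for $L_s$ is
$$D\cdot\Bigl(\sum_{j<P}[c^jd]\cdot D\Bigr)^{*}\cdot\sum_{j<P}[c^ja],\qquad\text{where }D=\sum_i[g_i]\cdot\Bigl([c^P]+\sum_{j<P,\ p_i\mid j}[c^jb]\Bigr)^{*}.$$

For the lower bound, take the chart of any block deterministic expression for $L_s$. Its leaves denote residuals by Lem. 3.3. Call a leaf *terminal* if it denotes $\{\varepsilon\}$. Every other leaf has an infinite language, and hence a nonterminal successor. Let $S$ be a bottom strongly connected component of the graph on nonterminal leaves. By Lem. 4.4 there is a loop $m$ that has $S$ below it and owns a transition.

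No terminal leaf is below $m$, for it would be a gate of $m$ and inherit that transition. By $(*)$, all transitions from $S$ to terminal leaves are owned on the chain of $m$. They are therefore shared by all gates of $m$.

For each $i$, the set $S$ contains a leaf that denotes some $(i,j)$. To find one, follow the run of $dg_ic^Ma$ or $g_ic^Ma$, with $M$ large, from any leaf of $S$. Let $x\in S$ be such a leaf. Since $a\in\llbracket x\rrbracket$, it has a transition to a terminal leaf, so it is a gate of $m$. It has exactly one block of the form $c^\ell$, and its blocks $c^ha$ are exactly those with $h<\ell$. The latter are shared by all gates of $m$. Hence $\ell$ is the same for all these leaves and all $i$.

Follow the $c^\ell$-transitions from $x$ until they form a closed walk. By Lem. 4.4, one of its transitions $(c^\ell,y)$ is owned by a loop $n$ above all its leaves. The leaf $y$ is a gate of $m$. If $n$ is $m$ or lies below $m$, then $y$ is a gate of $n$. Otherwise the source of that transition has both $m$ and $n$ on its chain, and again $y$ is a gate of $n$.

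So $y$ itself has the transition $(c^\ell,y)$, which gives $p_i\mid\ell$. As this holds for every $i$, we obtain $\ell\ge P$. ∎

## 7 Crystallization of block deterministic charts

Two leaves with the same language may divide its words into blocks differently. The next lemma shows that they still agree on where they return to the head of a common loop.

For an inner node $m$ and a leaf $x$ below it, consider the paths from $x$ to a gate of $m$ that use only transitions owned by nodes below $m$. Let $C_m(x)$ be the set of their labels.

**Lemma 7.1.** In a block deterministic chart, $\llbracket x\rrbracket=C_m(x)\llbracket m\rrbracket$, and this product is unambiguous. If $x,x'$ are below $m$ and $\llbracket x\rrbracket=\llbracket x'\rrbracket$, then $C_m(x)=C_m(x')$.

*Proof.* A factorization of a word amounts to an accepting run, split at the first moment at which it accepts or takes a transition owned on the chain of $m$. Runs are unique by Lem. 3.3. The second claim follows from Lem. 3.4. ∎

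**Lemma 7.2.** In a $k$-block deterministic chart, let $n$ be a loop with parent $m$. Let $U$ be the set of leaves in the subtrees of the left siblings of $n$. Suppose that a leaf $x$ below $n$ has the same language as some $x'\in U$.

Then for every entry $(u,y)$ of $n$ there is a leaf $y^\circ$ with $\llbracket y^\circ\rrbracket=\llbracket y\rrbracket$ of one of two kinds. Either $y^\circ\in U$, or $y^\circ$ is a new leaf that is not open, has all its transitions into $U$, and keeps the chart $k$-block deterministic.

*Proof.* By $(*)$, some path leads from $x$ to a gate of $n$ using only transitions owned below $n$. Extend it by $(u,y)$, and let $w$ be its label. Then
$$\llbracket y\rrbracket=w^{-1}\llbracket x\rrbracket=w^{-1}\llbracket x'\rrbracket,\qquad\emptyset\ne w\,C_m(y)\subseteq C_m(x)=C_m(x').$$
So $w$ is a prefix of the label of a path from $x'$ that uses only transitions owned below $m$. Such a path stays in $U$. If $w$ ends at a leaf of this path, take that leaf as $y^\circ$.

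Otherwise $w=w_0t$, where $w_0$ leads along the path to some $z\in U$, and $t$ is a nonempty proper prefix of a block of $z$. Give a new leaf $y^\circ$ a transition $(v,z')$ for every transition $(tv,z')$ of $z$. No block of $z$ is a prefix of $t$. Hence the words $v$ are nonempty, and
$$\llbracket y^\circ\rrbracket=t^{-1}\llbracket z\rrbracket=\llbracket y\rrbracket.$$
The words $v$ are shorter than $k$, and none is a prefix of another.

It remains to show $z'\in U$. This holds if $(tv,z')$ is owned below $m$. Suppose instead that it is owned on the chain of $m$, and choose $v'\in\llbracket z'\rrbracket$. Then $w_0\in C_m(x')$ and $tvv'\in\llbracket m\rrbracket$. But the same word $w_0tvv'$ also lies in
$$w\llbracket y\rrbracket=w\,C_m(y)\llbracket m\rrbracket.$$
So it has a second factorization in $C_m(x')\llbracket m\rrbracket$, whose first factor is longer than $w_0$. This contradicts Lem. 7.1. ∎

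**Theorem 7.3 (crystallization, ②).** If $L$ is $k$-block deterministic, then it has a $k$-block deterministic chart with at most $3N$ nodes whose leaves denote pairwise distinct elements of $Q$.

*Proof.* Consider the $k$-block deterministic charts for $L$ in which every leaf denotes an element of $Q$. One exists by Lem. 4.2 and Lem. 3.3. Choose one with the fewest loops, and among these one with the fewest leaves.

Suppose that distinct leaves $x',x$ have the same language, with $x'$ to the left of $x$. Let $m$ be their lowest common ancestor, and let $n$ be the child of $m$ whose subtree contains $x$.

*Case 1: $n=x$.* We apply the connect-through operation of [9]. Redirect all transitions into $x$ to $x'$, move the start to $x'$ if it was at $x$, and delete $x$. This is permitted, because $x\in T(o)$ implies $x'\in T(o)$ for every node $o$. Indeed, either $o$ is a right sibling of $x$, or $T(o)$ contains all leaves below $m$. Blocks and languages are unchanged and there are fewer leaves, a contradiction.

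*Case 2: $n$ is a loop.* Insert the new leaves of Lem. 7.2 immediately to the left of $n$. Replace each entry $(u,y)$ of $n$ by $(u,y^\circ)$. Now $n$ has only exits, and all languages are unchanged.

Next dissolve $n$: its children take its place under $m$, in their order. Each open child receives a copy of the transitions of $n$, and stays open iff $n$ was open. All transitions still have permitted targets, and the induced automaton is not changed by this step. There are fewer loops, a contradiction.

Thus the leaves have distinct languages, and there are at most $N$ of them.

Finally suppose that a loop $n$ has a loop $n'$ as its only child. Then $n'$ has no exits, so it is open. We could give its entries and its children to $n$ and delete it, contrary to minimality. So every loop has either at least two children or a single leaf as its child. At most $N-1$ loops are of the first kind and at most $N$ of the second. With the leaves and the root, this gives at most $3N$ nodes. ∎

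## 8 Completing skeletons

**Definition 8.1 (③).** A *skeleton* is a frame with at most $3N$ nodes such that:

- its leaves are distinct elements of $Q$, and $L$ is the start leaf;
- every node has a gate;
- the gates of $\rho$ are exactly the leaves that contain $\varepsilon$.

A *completion* is a choice of transitions that makes it a block deterministic chart with $\llbracket q\rrbracket=q$ for all leaves $q$.

The chart in Thm. 7.3 is a completion of a skeleton. We search for completions separately above each word $t$.

**Definition 8.2.** Let $n$ be a node of a skeleton and $t\in\Sigma^+$. A *cover* of $(n,t)$ assigns, to each node $o$ that has $n$ on its chain, finitely many transitions $(u,r)$ with $r\in T(o)$ and $t$ a prefix of $u$. For every gate $q$ of $n$, the transitions assigned along the chain of $q$ must satisfy:

- **(C1)** no block is a prefix of the block of another transition;
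- **(C2)** $u^{-1}q=r$ for each transition $(u,r)$;
- **(C3)** every word of $q$ that begins with $t$ begins with one of the blocks.

Call a node a *top* if it is not open. Every chain ends in exactly one top. *Completions are the same as families of covers of the pairs $(n,a)$, for all tops $n$ and letters $a$.*

To see this, note that a completion satisfies (C1)–(C3), by determinism and Lem. 3.3. Conversely, (C2) and (C3) give $q\setminus\{\varepsilon\}=\bigcup ur$, where the union ranges over the transitions on the chain of $q$. So the residuals solve the equations of the induced automaton, whose solution is unique. Condition (C1) gives determinism.

**Lemma 8.3.** The pair $(n,t)$ has a cover iff it is derivable by the following rules.

- **(a)** Derive $(n,t)$ if there is $r\in T(n)$ with $t^{-1}q=r$ for all gates $q$ of $n$.
- **(b)** If $n$ is a leaf $q$, derive $(n,t)$ when $t^{-1}q=\emptyset$. If $n$ is an inner node, derive $(n,t)$ from the pairs $(n',t)$ for all open children $n'$ of $n$.
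- **(c)** If no gate of $n$ contains $t$, derive $(n,t)$ from the pairs $(n,ta)$ for all $a\in\Sigma$.

For $|t|\le k$, there is a cover with blocks of length at most $k$ iff there is a derivation that applies (c) only to words shorter than $k$.

*Proof.* We first turn derivations into covers. For (a), assign the single transition $(t,r)$ to $n$. For (b), take the empty cover, or the union of the covers for the children, whose gates partition those of $n$. For (c), take the union of the covers for the words $ta$. Blocks from different covers are incomparable, and (C3) holds because $t$ itself lies in no gate.

Conversely, take a cover with blocks of length at most $k$, where $k\ge|t|$. Use induction on $k-|t|$, and then on the height of $n$. There are three cases.

If $n$ is assigned the block $t$, then (a) applies by (C2).

If $n$ is assigned nothing, then (b) applies. For a leaf this follows from (C3). For an inner node, the cover restricts to covers for the open children.

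Otherwise $n$ is assigned a block that properly extends $t$, so $|t|<k$. This block lies on the chain of every gate of $n$. By (C1), no node is assigned the block $t$. By (C3), no gate contains $t$. The cover then splits into covers of the pairs $(n,ta)$, and (c) applies. ∎

**Lemma 8.4.** A skeleton that has a completion has one with blocks of length at most $K$. For $k\le K$, it is decidable in polynomial space whether it has a completion with blocks of length at most $k$.

*Proof.* The rules depend on $t$ only through the map
$$\tau_t:Q\to Q\cup\{\emptyset\},\qquad q\mapsto t^{-1}q,$$
and $\tau_t$ determines $\tau_{ta}$. There are at most $K$ pairs $(n,\tau_t)$. A smallest derivation repeats no such pair along a branch. So a smallest derivation of $(n,a)$ contains only words of length at most $K$.

Now fix $k$. By induction on $k-|t|$, the pair $(n,t)$ has no derivation within the bound $k$ iff $t$ has an extension $t'$, with $|t'|\le k$, such that:

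- rules (a) and (b) yield no such derivation for any word from $t$ up to and including $t'$;
- $t'$ has length $k$ or belongs to a gate of $n$.

This is a reachability problem on the configurations $(\tau_t,|t|)$, which have polynomial size. By Savitch's algorithm [14] it is solvable in polynomial space, apart from the tests of (b). Those are recursive calls for the children of $n$. The recursion has depth at most $3N$, and each level adds polynomial space. (The same scheme is used for model checking CTL on product systems [11].) ∎

## 9 Fragments and saturation

Under lookahead, a residual can be spread over several vertices. We show that it can only be divided according to windows.

**Definition 9.1 (④).** A *fragment of* $q\in Q$ is a nonempty language of the form
$$\{w\in q\mid\text{the window of $w$ is in }V\},\qquad V\subseteq\Sigma^{\le k}.$$
Let $\mathcal F$ be the set of all fragments.

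We have $|\mathcal F|\le N\cdot2^{|\Sigma^{\le k}|}$, and both $L$ and $\{\varepsilon\}$ belong to $\mathcal F$. A union of fragments of $q$ is a fragment of $q$.

**Lemma 9.2.** Consider a $k$-lookahead deterministic chart for $L$ in which all leaves are reachable. For every node $n$, each nonempty union of summands on the right of (1) is a fragment. In particular $\llbracket n\rrbracket\in\mathcal F$.

*Proof.* Choose a gate $x$ of $n$, and a path with label $u$ from the start to $x$. Put $q=u^{-1}L$. The language of the parent of an open node is a union of summands from further up its chain, possibly with $\{\varepsilon\}$. If $x$ accepts, then $\{\varepsilon\}$ is a fragment of $q$. So it suffices to show that $a\llbracket y\rrbracket$ is a fragment of $q$, for every transition $(a,y)$ of $x$.

Clearly $a\llbracket y\rrbracket\subseteq q$. Let $w\in q$ have the same window as some $w'\in a\llbracket y\rrbracket$. If the window is shorter than $k$, then $w=w'$.

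Otherwise compare an accepting run of $uw$ with an accepting run of $uw'$ that follows the chosen path and then $(a,y)$. At each of the first $|u|+1$ steps, the next $k$ letters exist and agree. By determinism the two runs take the same transitions there. Hence $w\in a\llbracket y\rrbracket$. ∎

We can now identify all vertices that denote the same fragment, provided we record under which loop head they can be placed.

**Definition 9.3.** For $H\in\mathcal F$ and $\mathcal Y\subseteq\mathcal F$, let $\mathrm{Sum}(H,\mathcal Y)$ be the least set of languages that contains $\emptyset$ and $H$ and is closed under the following step. If it contains $X$, then it contains $X\cup aY$ whenever
$$a\in\Sigma,\qquad Y\in\mathcal Y,\qquad \mathrm{win}(X)\cap\mathrm{win}(aY)=\emptyset,\qquad X\cup aY\in\mathcal F.$$
Let $(R(H))_{H\in\mathcal F}$ be the least family of subsets of $\mathcal F$ such that, for all $H,H'\in\mathcal F$:

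- **(S1)** every nonempty member of $\mathrm{Sum}(H,R(H))$ is in $R(H)$;
- **(S2)** if $H'\in\mathrm{Sum}(H,R(H)\cup R(H'))$, then $R(H')\subseteq R(H)$.

**Lemma 9.4.**

1. If $L$ has a $k$-lookahead deterministic chart with all leaves reachable, then $L\in R(\{\varepsilon\})$.
2. If $L\in R(\{\varepsilon\})$, then a $k$-lookahead deterministic chart for $L$ can be constructed.
3. The family $R$ is computable in time polynomial in $N\cdot2^{|\Sigma^{\le k}|}$.

*Proof.* (1) We show the following by induction in post-order. If $n$ has parent $m$, then $\llbracket x\rrbracket\in R(\llbracket m\rrbracket)$ for all leaves $x$ in the subtree of $n$.

The summands of (1) at $n$ have pairwise disjoint sets of visible windows, because $n$ has a gate and the chart is deterministic. Their partial unions are fragments by Lem. 9.2. By induction, the targets of exits of $n$ have languages in $R(\llbracket m\rrbracket)$. If $n$ is a leaf, then (S1) applies. If $n$ is a loop, then by induction all leaves below it have languages in $R(\llbracket n\rrbracket)$, and (S2) applies with $H'=\llbracket n\rrbracket$ and $H=\llbracket m\rrbracket$.

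Taking $m=\rho$ and the start leaf gives the claim.

(2) A *body over $H$* is a sequence of trees, with open marks and transitions, that can serve as the children of a node. Its nodes carry nonempty languages as labels. When the parent is labelled $H$, the labels must satisfy (1), with summands whose sets of visible windows are pairwise disjoint. A concatenation of bodies over $H$ is again a body over $H$.

By induction on derivations, every $X\in R(H)$ labels a leaf in some body over $H$.

For (S1), write $X$ as the union of $a_1Y_1,\dots,a_jY_j$, and possibly $H$, as in Def. 9.3. Concatenate bodies for the $Y_i$. On the right, append a leaf labelled $X$ with an $a_i$-transition to the leaf for each $Y_i$. Make it open if $H$ is a summand.

For (S2), let $X\in R(H')$, and write $H'$ in the same way. Concatenate bodies over $H$ for those $Y_i$ that were taken from $R(H)$. Append a loop labelled $H'$. Its children are the concatenated bodies over $H'$ for $X$ and for the remaining $Y_i$. Give the loop an $a_i$-transition to the leaf for each $Y_i$, and make it open if $H$ is a summand.

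Finally, put a body over $\{\varepsilon\}$ with a leaf labelled $L$ under a root, and start at that leaf. Since (1) has a unique solution, the labels are the languages of the nodes. Two transitions on one chain either have the same owner, or the language of the higher one is contained in that of the lower owner's parent. In both cases their visible windows are disjoint. So the chart is $k$-lookahead deterministic.

(3) Each fragment has a deterministic automaton with $O(N+|\Sigma^{\le k}|)$ states. So equality of fragments and the side conditions in Def. 9.3 can be tabulated within the stated time. The family $R$ grows at most $|\mathcal F|^2$ times, and each round computes polynomially many closures inside $\mathcal F\cup\{\emptyset\}$. ∎

## 10 Conclusion

Theorem 7.3 and Lemma 8.3 also give a characterization that mentions neither expressions nor a bound on blocks.

**Corollary 10.1.** A nonempty regular language is block deterministic iff it has a skeleton in which $(n,a)$ is derivable by the rules (a)–(c), for every top $n$ and every letter $a$.

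In the worst case, the least block length of a block deterministic language with $N$ nonempty residuals lies between $2^{\Omega(\sqrt{N\log N})}$ and $2^{O(N\log N)}$. We have not proved matching lower bounds on the complexity of the two decision problems.

We also leave open whether one can decide that a language is $k$-lookahead deterministic for *some* $k$. Theorem 5.2 makes this semi-decidable, and it computes the least $k$ whenever one exists. The argument of Sect. 8 does not transfer directly. With lookahead, one return to a loop head can begin while the window of another is still being read, so the search no longer splits into independent subtrees.

## References

[1] F. Bourdoncle. Efficient chaotic iteration strategies with widenings. *Formal Methods in Programming and Their Applications*, LNCS 735, 1993.

[2] A. Brüggemann-Klein. Regular expressions into finite automata. *Theoretical Computer Science* 120, 1993.

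[3] A. Brüggemann-Klein and D. Wood. One-unambiguous regular languages. *Information and Computation* 140, 1998.

[4] P. Caron, L. Mignot, and C. Miklarz. On the hierarchy of generalizations of one-unambiguous regular languages. *Theoretical Computer Science* 679, 2017.

[5] P. Caron, L. Mignot, and C. Miklarz. On the decidability of $k$-block determinism. arXiv preprint, 2017.

[6] W. Czerwiński, C. David, K. Losemann, and W. Martens. Deciding definability by deterministic regular expressions. *Journal of Computer and System Sciences* 88, 2017.

[7] D. Giammarresi, R. Montalbano, and D. Wood. Block-deterministic regular languages. *ICTCS*, LNCS 2202, 2001.

[8] C. Grabmayer. Milner's proof system for regular expressions modulo bisimilarity is complete. *LICS*, 2022. arXiv:2209.12188.

[9] C. Grabmayer and W. Fokkink. A complete proof system for 1-free regular expressions modulo bisimilarity. *LICS*, 2020. arXiv:2004.12740.

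[10] Y.-S. Han and D. Wood. Generalizations of 1-deterministic regular languages. *Information and Computation* 206, 2008.

[11] O. Kupferman, M. Y. Vardi, and P. Wolper. An automata-theoretic approach to branching-time model checking. *Journal of the ACM* 47, 2000.

[12] M. Latte and M. Niewerth. Definability by weakly deterministic regular expressions with counters is decidable. *MFCS*, 2015.

[13] R. Milner. A complete inference system for a class of regular behaviours. *Journal of Computer and System Sciences* 28, 1984.

[14] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4, 1970.
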